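\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bchi}{\bm{\chi}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vpi}{\varpi}
\newcommand{\af}{\mathrm{af}}
\newcommand{\sil}{\ell^{\frac{\infty}{2}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\gch}{gch}
\DeclareMathOperator{\ed}{end}
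\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\down}{down}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\QBG}{QBG}
\DeclareMathOperator{\ev}{ev}

\title{\Large\bf A Chevalley formula for level-zero Demazure modules\\
over twisted quantum affine algebras%
\footnote{Key words and phrases: twisted quantum affine algebra, extremal weight module,
Chevalley formula, quantum Bruhat graph, alcove path.
\newline Mathematics Subject Classification 2020: Primary 17B37; Secondary 05E10, 17B67.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Chevalley formula for semi-infinite flag manifolds describes how the graded character of a
level-zero Demazure module changes when a weight is added to its extremal weight.
For arbitrary weights it has been available only for untwisted quantum affine algebras.
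We prove such a formula for all twisted quantum affine algebras, including type $A_{2n}^{(2)}$.
Its terms are paths in a twisted quantum Bruhat graph, with a parity condition in type $A_{2n}^{(2)}$.
For the proof we attach to every alcove a system of shifted Demazure recursions, and show that
explicit two-term operators carry its solutions across the walls.
We also prove that the formula evaluates to zero outside the dominant chamber, and that its
coefficients do not depend on the alcove path used to compute them.
\end{abstract}

\section{Introduction.}

Let $\Fg$ be an affine Lie algebra. To a level-zero dominant weight $\mu$, Kashiwara \cite{K1,K2}
attached the extremal weight module $V(\mu)$ over the quantum affine algebra of $\Fg$.
It has a Demazure submodule $V_x^-(\mu)$ for each element $x$ of the affine Weyl group $W_\af$.
The \emph{Chevalley problem} for these modules is the following: given a level-zero weight $\lambda$,
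not necessarily dominant, expand the graded character $\gch V_x^-(\mu+\lambda)$ in the characters
$\gch V_y^-(\mu)$, $y\in W_\af$, with explicit coefficients that do not depend on $\mu$.

For untwisted $\Fg$, these coefficients describe multiplication by a line bundle in the equivariant
$K$-group of a semi-infinite flag manifold. They were found by Kato--Naito--Sagaki \cite{KNS} for
dominant $\lambda$, by Naito--Orr--Sagaki \cite{NOS} for anti-dominant $\lambda$, and by
Lenart--Naito--Sagaki \cite{LNS} in general. The character identity for all $\lambda$ and all dominant
$\mu$ is due to Kouno--Lenart--Naito \cite{KLN}. All of these results rest on the semi-infinite
Lakshmibai--Seshadri path model of \cite{INS}, and all assume that $\Fg$ is untwisted.

In this paper we solve the Chevalley problem in the twisted types $A_{2n-1}^{(2)}$, $A_{2n}^{(2)}$,
$D_{n+1}^{(2)}$, $E_6^{(2)}$ and $D_4^{(3)}$.
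The answer uses a twisted form of the quantum alcove model of \cite{LL,LNS}.
We fix a $\lambda$-chain $\Gamma$, that is, a path from the fundamental alcove $A_\circ$ to
$A_\circ-\lambda$. We require it to be \emph{weakly reduced}, which holds for every shortest path.
An element $w$ of the finite Weyl group $W$ then determines a finite set $\CA(w,\Gamma)$ of admissible
subsets, with statistics $n$, $\ed$, $\wt$, $\down$ and $\height$.
We also need a set $\Par(\lambda)$ of tuples of partitions, with statistics $|\bchi|$ and $\iota(\bchi)$.
All of these are defined in Section~\ref{subsec:model}.

\begin{ithm}[Theorem~\ref{thm:chevalley}]\label{ithm:1}
Let $\Fg$ be of any affine type, let $\mu$ be dominant, and let $x=wt_\xi\in W_\af$.
For any level-zero weight $\lambda$ and any weakly reduced $\lambda$-chain $\Gamma$, the sum
\[
\sum_{J\in\CA(w,\Gamma)}\ \sum_{\bchi\in\Par(\lambda)}
(-1)^{n(J)}q^{-\height(J)-\pair{\lambda}{\xi}-|\bchi|}e^{\wt(J)}
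\gch V^-_{\ed(J)t_{\xi+\down(J)+\iota(\bchi)}}(\mu)
\]
equals $\gch V_x^-(\mu+\lambda)$ if $\mu+\lambda$ is dominant, and is zero otherwise.
\end{ithm}

Three things change in the twisted types. Quantum edges are governed by heights of roots instead of
coroots. The powers of $q$ are weighted by squared root lengths. In type $A_{2n}^{(2)}$, a quantum edge
labeled by a short root may be used only at every second wall.

The proof does not use a path model for $V(\mu)$, and does not start from dominant and anti-dominant
$\lambda$. We interpolate between the weights $\mu$ by means of alcoves.
To each alcove $A$ we attach a space $\CF(A)$ of functions on $W$, defined by Demazure recursions
whose shifts record the position of $A$. To each wall $H$ we attach a weighted quantum Bruhat
operator $\sB_H$.

\begin{ithm}[Theorem~\ref{thm:alcove}]\label{ithm:2}
The space $\CF(A)$ is a line if $A$ lies in the dominant chamber, and is zero otherwise.
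These lines have generators $g_A$ such that crossing a wall $H$ towards the origin acts on them by
$1-\sB_H$, and such that $g_{A_\circ+\mu}(w)=e^{-w\mu}\gch V_w^-(\mu)$ for dominant $\mu$.
\end{ithm}

Theorem~\ref{ithm:1} is obtained by multiplying out the wall-crossings along $\Gamma$.
It has a purely combinatorial consequence.

\begin{ithm}[Theorem~\ref{thm:independent}]\label{ithm:3}
The signed generating function of $\ed$, $\wt$, $\down$ and $\height$ on $\CA(w,\Gamma)$ is the same
for all weakly reduced $\lambda$-chains $\Gamma$.
\end{ithm}

Our arguments are uniform in the type, so the untwisted case is included.
In that case Theorems~\ref{ithm:1} and~\ref{ithm:3} are results of \cite{KLN}, where they are proved in
the opposite order by means of quantum Yang--Baxter moves. The notion of a weakly reduced chain, and
the untwisted form of the factor in Lemma~\ref{lem:z}, are also taken from \cite{KLN}.

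The closest earlier work that we know of in twisted types is the following.
Orr--Shimozono \cite{OS} gave alcove walk formulas for specializations of nonsymmetric
Macdonald--Koornwinder polynomials, in which the dual quantum Bruhat graph and parity conditions already
appear. Nomoto \cite{N} gave a path model for the specialization at $t=0$ in type $A_{2n}^{(2)}$.
These are counterparts of the case $\mu=0$ of Theorem~\ref{ithm:1}.
Feigin--Makedonskyi \cite{FM1,FM2} decompose generalized Weyl modules over current algebras, including
twisted ones, one wall at a time. This is a counterpart of the case in which $\lambda$ is fundamental,
and their intermediate modules are analogous to our functions $g_A$.
Writing a Chevalley formula as a product of two-term operators goes back to Lenart--Postnikov \cite{LP}.
Demazure recursions are used to prove Chevalley formulas in \cite{LP} and, for Kac--Moody flag
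manifolds, in \cite{LS}.

The plan of the paper is as follows. Section~\ref{sec:prelim} sets up the twisted model and states the
facts on extremal weight modules that we quote. Section~\ref{sec:main} contains the precise statements of
Theorems~\ref{ithm:1} and~\ref{ithm:2}, which are proved in Section~\ref{sec:proofs}.
Theorem~\ref{ithm:3} is deduced in Section~\ref{sec:gf}. Examples are worked out in the appendix.

\section{Preliminaries.}\label{sec:prelim}

\subsection{Basic notation.}

Let $\Fg$ be an affine Lie algebra of type $X_N^{(r)}$, with null root $\delta$ and simple roots $\alpha_i$,
$i\in I_\af=I\sqcup\{0\}$. We number the nodes as in \cite{Kac}, except in type $A_{2n}^{(2)}$, where
we reverse the order as in \cite{BN}, so that $\alpha_0$ is the longest simple root.
Put $E:=\bigoplus_{i\in I}\BR\alpha_i$. Let $\Delta\subset E$ be the finite root system, $\Delta^+$ its
positive roots, and $W$ its Weyl group, with length function $\ell$.
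For $\gamma\in\Delta$ we write $\gamma=\sgn(\gamma)|\gamma|$ with $|\gamma|\in\Delta^+$.
In type $A_{2n}^{(2)}$ the system $\Delta$ is of type $B_n$; for $n=1$ its roots count as short.
Set
\[
c_\gamma:=\begin{cases}
r & \text{if $\gamma$ is long and $\Fg$ is not of type $A_{2n}^{(2)}$},\\
1/2 & \text{if $\gamma$ is short and $\Fg$ is of type $A_{2n}^{(2)}$},\\
1 & \text{otherwise.}
\end{cases}
\]
By \cite[Chapter~6]{Kac}, the real roots of $\Fg$ are the elements
\[
[\gamma,m]:=\begin{cases}
\gamma+mc_\gamma\delta & \text{if } mc_\gamma\in\BZ,\\
2(\gamma+mc_\gamma\delta) & \text{otherwise,}
\end{cases}
\qquad \gamma\in\Delta,\ m\in\BZ.
\]
The root $[\gamma,m]$ is positive exactly when $m>0$, or $m=0$ and $\gamma\in\Delta^+$.
We call $\gamma$ its \emph{direction}, and denote by $\Delta^\uparrow$ the set of real roots with
direction in $\Delta^+$.

The set $\Sigma:=\{\gamma/c_\gamma\mid\gamma\in\Delta\}$ is a reduced root system. It equals $\Delta$ if
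$r=1$, and is similar to the dual of $\Delta$ if $r>1$. Its coroots are $\gamma^*:=c_\gamma\gamma^\vee$.
Let $M:=\bigoplus_{i\in I}\BZ\alpha_i^*$, and let $\hgt:M\to\BZ$ be the sum of the coordinates.
We have $\alpha_0=[-\theta,1]$, where $\theta/c_\theta$ is the highest root of $\Sigma$.
The Weyl group of $\Fg$ is $W_\af=W\ltimes\{t_\xi\mid\xi\in M\}$, the affine Weyl group of $\Sigma$, and
\[
t_\xi\eta=\eta-\pair{\eta}{\xi}\delta\quad(\eta\in E\oplus\BR\delta),\qquad
s_{[\gamma,m]}=s_\gamma t_{m\gamma^*}.
\]

Let $P:=\{\lambda\in E\mid\pair{\lambda}{\alpha_i^\vee}\in\BZ\text{ for all }i\in I_\af\}$.
It has the basis $\vpi_i$, $i\in I$, determined by
\[
\pair{\vpi_i}{\alpha_j^*}=d_i\delta_{ij},\qquad d_i:=\max\{c_{\alpha_i},1\}.
\]
In particular $\pair{P}{M}\subset\BZ$. The dominant weights form the set $P^+:=\sum_i\BZ_{\ge0}\vpi_i$.
Let $\BK:=\BQ(\!(q^{-1})\!)$, and let $R:=\BK[P]$ be the group algebra, with $\BK$-basis $e^\lambda$,
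$\lambda\in P$. We put $e^\delta:=q$, so that $W_\af$ acts on $R$ by $\BK$-algebra automorphisms.

\subsection{The twisted quantum Bruhat graph.}

\begin{dfn}
The directed graph $\QBG(\Fg)$ has vertex set $W$. For $w\in W$ and $\gamma\in\Delta^+$, it has an edge
$w\xrightarrow{\gamma}ws_\gamma$ in two cases: a \emph{Bruhat edge} if $\ell(ws_\gamma)=\ell(w)+1$, and a
\emph{quantum edge} if $\ell(ws_\gamma)=\ell(w)+1-2\hgt(\gamma^*)$.
\end{dfn}

This is the quantum Bruhat graph \cite{BFP} of $\Sigma$. It is controlled by the \emph{semi-infinite
length} $\sil(wt_\xi):=\ell(w)+2\hgt(\xi)$.
For $i\in I_\af$, we call $x\in W_\af$ \emph{$i$-low} if $x^{-1}\alpha_i\in\Delta^\uparrow$, and
\emph{$i$-high} otherwise. Exactly one of $x$ and $s_ix$ is $i$-low.
The next lemma is standard; we prove it in our conventions.

\begin{lem}\label{lem:length}
Let $x=wt_\xi\in W_\af$ and $\beta\in\Delta^\uparrow$, and write $t_\xi\beta=[\gamma,m]$.
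\begin{enumerate}
\item[(1)] The difference $\sil(xs_\beta)-\sil(x)$ is positive if $x\beta$ is a positive root, and
negative otherwise.
\item[(2)] It equals $1$ if and only if either $m=0$ and $w\xrightarrow{\gamma}ws_\gamma$ is a Bruhat edge,
or $m=1$ and $w\xrightarrow{\gamma}ws_\gamma$ is a quantum edge.
\item[(3)] If $x$ is $i$-low, then $\sil(s_ix)=\sil(x)+1$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $x\beta=[w\gamma,m]$ and $xs_\beta=ws_\gamma t_{\xi+m\gamma^*}$, so the difference is
$\ell(ws_\gamma)-\ell(w)+2m\hgt(\gamma^*)$. Since $\ell(s_\gamma)\le2\hgt(\gamma^*)-1$
(see \cite{BFP}), parts (1) and (2) follow.

Part (3) is clear for $i\in I$. For $i=0$ we have $s_0x=s_\theta w\,t_{\xi-w^{-1}\theta^*}$, and
\[
\ell(s_\theta w)-\ell(w)=\sum_{\sigma\in\Sigma^+,\ \pair{\sigma}{\theta^*}>0}\sgn(w^{-1}\sigma),\qquad
2\hgt(w^{-1}\theta^*)=\sum_{\sigma\in\Sigma^+}\sgn(w^{-1}\sigma)\pair{\sigma}{\theta^*}.
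\]
Here $\pair{\sigma}{\theta^*}\in\{0,1\}$, except for the value $2$ at $\sigma=\theta/c_\theta$.
Hence $\sil(s_0x)-\sil(x)=-\sgn(w^{-1}\theta)$, which is $1$ when $x$ is $0$-low.
\end{proof}

\subsection{Level-zero Demazure modules.}

Let $U$ be the quantum affine algebra of $\Fg$, and $U^-$ its negative part.
For $\mu\in P^+$, the extremal weight module $V(\mu)$ of \cite{K1} contains an extremal vector $v_x$ of
weight $x\mu$ for each $x\in W_\af$. We put $V_x^-(\mu):=U^-v_x$ and
$\gch V_x^-(\mu):=\sum_\eta\dim V_x^-(\mu)_\eta\,e^\eta$.
For $i\in I_\af$, the Demazure operator on $R$ is
\[
D_if:=\frac{f-e^{\alpha_i}s_if}{1-e^{\alpha_i}}.
\]
The following known facts hold in all affine types. They are the only input from representation theory.

\begin{prop}[{\cite{K1,K2,K3,BN}}]\label{prop:known}
Let $\mu=\sum_in_i\vpi_i\in P^+$ and $x\in W_\af$.
\begin{enumerate}
\item[(1)] We have $\gch V_x^-(\mu)\in R$, and
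$\gch V_{xt_\xi}^-(\mu)=q^{-\pair{\mu}{\xi}}\gch V_x^-(\mu)$ for $\xi\in M$.
\item[(2)] If $i\in I_\af$ and $\pair{x\mu}{\alpha_i^\vee}\ge0$, then
$\gch V_x^-(\mu)=D_i\gch V_{s_ix}^-(\mu)$.
\item[(3)] The coefficient of $e^\mu$ in $\gch V_e^-(\mu)$ is $1/(q)_\mu\in\BK$, where
$(q)_\mu:=\prod_{i\in I}\prod_{h=1}^{n_i}(1-q^{-d_ih})$.
\end{enumerate}
\end{prop}

Part (1) comes from the bound on the weights of $V(\mu)$ in \cite[\S5]{K2} and the isomorphisms
$V(\mu)\cong V(x\mu)$ of \cite[Proposition~8.2.2]{K1}.
Part (2) is the Demazure character formula. It expresses the string property of the crystals of these
modules \cite[\S2.8]{K3}: the crystal of $V^-_{s_ix}(\mu)$ meets each $i$-string in nothing, its lowest
element, or the whole string, and the crystal of $V^-_x(\mu)$ is the union of the strings that it meets.
Part (3) is the character form of the basis in \cite[\S4]{BN} for the weight spaces of $V_e^-(\mu)$ of
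weights in $\mu+\BZ\delta$. That basis is indexed by tuples $(\chi^{(i)})_{i\in I}$ of partitions, with
$\chi^{(i)}$ having at most $n_i$ parts, and the corresponding vector has weight
$\mu-\sum_id_i|\chi^{(i)}|\delta$.

\subsection{The twisted quantum alcove model.}\label{subsec:model}

The \emph{walls} are the hyperplanes $H_{\gamma,k}:=\{p\in E\mid\pair{p}{\gamma^\vee}=k\}$, with
$\gamma\in\Delta^+$ and $k\in\BZ$. The \emph{alcoves} are the components of their complement.
The fundamental alcove $A_\circ$ is given by $0<\pair{p}{\gamma^\vee}<1$ for all $\gamma\in\Delta^+$.
An alcove is \emph{dominant} if it lies in the dominant chamber. If $A$ and $A'$ are adjacent along
$H_{\gamma,k}$, we say that $A'$ is \emph{above} $A$ when $\pair{p}{\gamma^\vee}>k$ on $A'$.

Let $\lambda\in P$. Following \cite{LP}, consider a path of adjacent alcoves
$A_0=A_\circ,A_1,\dots,A_m=A_\circ-\lambda$. Define $\beta_j\in\Delta$ and $l_j\in\BZ$ by requiring that
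$\pair{p}{\beta_j^\vee}>-l_j$ on $A_{j-1}$ and $\pair{p}{\beta_j^\vee}<-l_j$ on $A_j$.
Then $\Gamma=(\beta_1,\dots,\beta_m)$ is called a \emph{$\lambda$-chain}. We put
\[
\gamma_j:=|\beta_j|,\qquad h_j:=\pair{\lambda}{\beta_j^\vee}-l_j.
\]
The chain is \emph{weakly reduced} if no simple root $\alpha_i$, $i\in I$, occurs in it with both signs.

\begin{dfn}\label{dfn:adm}
Let $w\in W$ and $J=\{j_1<\dots<j_b\}\subset\{1,\dots,m\}$, and put
$w_a:=ws_{\gamma_{j_1}}\cdots s_{\gamma_{j_a}}$. We call $J$ \emph{$w$-admissible} if
\begin{enumerate}
\item[(1)] $w=w_0\xrightarrow{\gamma_{j_1}}w_1\xrightarrow{\gamma_{j_2}}\cdots\xrightarrow{\gamma_{j_b}}w_b$
is a path in $\QBG(\Fg)$, and
\item[(2)] $c_{\gamma_j}h_j\in\BZ$ for every $j\in J^-$, where $J^-\subset J$ indexes the quantum edges of
this path.
\end{enumerate}
The set of $w$-admissible subsets is denoted by $\CA(w,\Gamma)$.
\end{dfn}

Condition (2) is empty unless $\Fg$ is of type $A_{2n}^{(2)}$.
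In that type it says that $h_j$ is even whenever $j\in J^-$ and $\gamma_j$ is short.
For $J\in\CA(w,\Gamma)$ we set
\begin{gather*}
\ed(J):=w_b,\qquad n(J):=\#\{j\in J\mid\beta_j\notin\Delta^+\},\qquad
\wt(J):=w\lambda-\sum_{a=1}^bh_{j_a}w_{a-1}\beta_{j_a},\\
\down(J):=\sum_{j\in J^-}\gamma_j^*,\qquad
\height(J):=\sum_{j\in J^-}\sgn(\beta_j)c_{\gamma_j}h_j.
\end{gather*}
Finally, write $\lambda=\sum_im_i\vpi_i$. Let $\Par(\lambda)$ be the set of tuples
$\bchi=(\chi^{(i)})_{i\in I}$ of partitions such that $\chi^{(i)}$ has at most $\max\{m_i,0\}$ parts.
With $\chi^{(i)}_1$ denoting the largest part (zero for the empty partition), put
\[
|\bchi|:=\sum_{i\in I}d_i|\chi^{(i)}|,\qquad \iota(\bchi):=\sum_{i\in I}\chi_1^{(i)}\alpha_i^*.
\]
For $r=1$ these are the definitions of \cite{LNS}.

\section{Wall-crossing and the Chevalley formula.}\label{sec:main}

\subsection{Wall-crossing operators.}

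Let $\CF$ be the $\BK$-vector space of functions $g:W_\af\to R$ such that $g(xt_\xi)=g(x)$ for all $x$ and
$\xi$. We identify it with the space of functions on $W$.
For a wall $H=H_{\gamma,k}$, define $\sB_H:\CF\to\CF$ by
\begin{equation}\label{eq:B}
(\sB_Hg)(w):=\begin{cases}
e^{-kw\gamma}g(ws_\gamma) & \text{if $w\xrightarrow{\gamma}ws_\gamma$ is a Bruhat edge},\\
q^{-kc_\gamma}e^{-kw\gamma}g(ws_\gamma) & \text{if it is a quantum edge and $kc_\gamma\in\BZ$},\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Put $z_H:=1-q^{-kc_\gamma}$ if $\gamma$ is simple and $kc_\gamma\in\BZ$, and $z_H:=1$ otherwise.

\begin{lem}\label{lem:z}
We have $(1-\sB_H)(1+\sB_H)=z_H$. In particular, the operators $1\pm\sB_H$ are invertible unless
$H=H_{\alpha_i,0}$ for some $i\in I$.
\end{lem}

\begin{proof}
If $w$ and $ws_\gamma$ are joined in both directions, then one edge is a Bruhat edge, the other is a
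quantum edge, and $\hgt(\gamma^*)=1$. Thus $\sB_H^2=0$ if $\gamma$ is not simple.
If $\gamma$ is simple, both edges exist for every $w$. Then $\sB_H^2$ is $q^{-kc_\gamma}$ if
$kc_\gamma\in\BZ$, and is $0$ otherwise.
\end{proof}

For $i\in I_\af$ and $n\in\BZ$, define the \emph{shifted Demazure operator} on $R$ by
\[
D_i^{(n)}f:=\frac{e^{-n\alpha_i}f-e^{\alpha_i}s_if}{1-e^{\alpha_i}}.
\]
For an alcove $A$ and a real root $\beta$, the integer $n_A(\beta):=\lfloor\pair{p}{\beta^\vee}\rfloor$ does
not depend on $p\in A$. Since $\pair{p}{\beta^\vee}$ is never an integer, we have
$n_A(-\beta)=-n_A(\beta)-1$.

\begin{dfn}
For an alcove $A$, let $\CF(A)\subset\CF$ be the subspace of those $g$ which satisfy
\[
g(x)=D_i^{(n_A(x^{-1}\alpha_i))}g(s_ix)\qquad\text{for all $i\in I_\af$ and all $i$-low $x\in W_\af$.}
\]
\end{dfn}

Note that the constant function $\mathbf 1$ belongs to $\CF(A_\circ)$.

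\begin{thm}\label{thm:alcove}
\begin{enumerate}
\item[(1)] The space $\CF(A)$ has dimension $1$ if $A$ is dominant, and is zero otherwise.
\item[(2)] There is a unique family $g_A\in\CF(A)$, indexed by the dominant alcoves, such that
$g_{A_\circ}=\mathbf 1$ and
\[
g_A=(1-\sB_H)g_{A'},\qquad\text{equivalently}\qquad g_{A'}=z_H^{-1}(1+\sB_H)g_A,
\]
whenever $A$ and $A'$ are dominant, adjacent along $H$, and $A'$ is above $A$.
\item[(3)] For $\mu\in P^+$ and $x\in W_\af$, we have $\gch V_x^-(\mu)=e^{x\mu}g_{A_\circ+\mu}(x)$.
\end{enumerate}
\end{thm}

\subsection{The Chevalley formula.}

We adopt the convention that $\gch V_x^-(\nu):=0$ for $\nu\in P\setminus P^+$.

\begin{thm}\label{thm:chevalley}
Let $\mu\in P^+$, $\lambda\in P$ and $x=wt_\xi\in W_\af$. For every weakly reduced $\lambda$-chain $\Gamma$,
\begin{equation}\label{eq:chevalley}
\begin{split}
\gch V_x^-(\mu+\lambda)=\sum_{J\in\CA(w,\Gamma)}\ \sum_{\bchi\in\Par(\lambda)}
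&(-1)^{n(J)}q^{-\height(J)-\pair{\lambda}{\xi}-|\bchi|}e^{\wt(J)}\\
&\times\gch V^-_{\ed(J)t_{\xi+\down(J)+\iota(\bchi)}}(\mu).
\end{split}
\end{equation}
\end{thm}

If $\lambda$ is dominant and $\Gamma$ comes from a shortest path, then all $\beta_j$ are positive, so
\eqref{eq:chevalley} has no signs. Taking $\mu=0$ gives a positive character formula.

\begin{cor}\label{cor:char}
Let $\lambda\in P^+$ and $w\in W$, and let $\Gamma$ be a shortest $\lambda$-chain. Then
\[
\gch V_w^-(\lambda)=\frac1{(q)_\lambda}\sum_{J\in\CA(w,\Gamma)}q^{-\height(J)}e^{\wt(J)}.
\]
\end{cor}

\section{Proofs of the main results.}\label{sec:proofs}

\subsection{Shifted Demazure operators.}

\begin{lem}
For $i\in I_\af$, $n\in\BZ$, $\eta\in P\oplus\BZ\delta$ and $f\in R$, we have
\begin{align}
D_i^{(n)}f&=D_i^{(n-1)}f+e^{-n\alpha_i}f,\label{eq:D1}\\
D_i^{(n)}(e^{s_i\eta}f)&=e^\eta D_i^{(n+\pair{\eta}{\alpha_i^\vee})}f,\label{eq:D2}\\
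D_i^{(n)}D_i^{(-n-1)}f&=0.\label{eq:D3}
\end{align}
\end{lem}

\begin{proof}
The first two identities are read off from the definition. For the third, put $u:=D_i^{(-n-1)}f$.
Applying $s_i$ to the fraction defining $u$ gives $s_iu=e^{-(n+1)\alpha_i}u$.
Hence the numerator $e^{-n\alpha_i}u-e^{\alpha_i}s_iu$ of $D_i^{(n)}u$ vanishes.
\end{proof}

We also need a formula for $\sB_Hg$ on all of $W_\af$. Let $H=H_{\gamma,k}$.
For a real root $\beta$ of direction $\gamma$, the function $\pair{\cdot}{\beta^\vee}$ takes a constant value
$k_\beta$ on $H$. Let $\Delta_H$ be the set of such $\beta$ with $k_\beta\in\BZ$.
If $\beta=[\gamma,m]$, then $k_\beta\beta=k(\gamma+mc_\gamma\delta)$, and $\beta\in\Delta_H$ if and only if
$kmc_\gamma\in\BZ$. Translations permute $\Delta_H$ and preserve $k_\beta$.
Therefore \eqref{eq:B} and Lemma~\ref{lem:length}\,(2) give
\begin{equation}\label{eq:Baf}
(\sB_Hg)(x)=\sum_{\substack{\beta\in\Delta_H\\ \sil(xs_\beta)=\sil(x)+1}}e^{-k_\beta x\beta}g(xs_\beta)
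\qquad(x\in W_\af).
\end{equation}

\subsection{The key proposition.}

\begin{prop}\label{prop:key}
Let $A$ and $A'$ be any two alcoves adjacent along a wall $H$. Put $\ve:=1$ if $A'$ is above $A$, and
$\ve:=-1$ otherwise. Then $1+\ve\sB_H$ maps $\CF(A)$ into $\CF(A')$.
\end{prop}

\begin{proof}
Let $g\in\CF(A)$, let $i\in I_\af$, and let $x$ be $i$-low. We abbreviate $s:=s_i$, $\alpha:=\alpha_i$ and
$D^{(n)}:=D_i^{(n)}$, and we put $\beta_0:=x^{-1}\alpha\in\Delta^\uparrow$ and $n':=n_{A'}(\beta_0)$. Let
\[
T:=\begin{cases}e^{-k_{\beta_0}\alpha}g(sx)&\text{if }\beta_0\in\Delta_H,\\ 0&\text{otherwise.}\end{cases}
\]
We claim that
\begin{align}
D^{(n')}g(sx)&=g(x)+\ve T,\label{eq:key1}\\
D^{(n')}(\sB_Hg)(sx)&=(\sB_Hg)(x)-T.\label{eq:key2}
\end{align}
When we add $\ve$ times \eqref{eq:key2} to \eqref{eq:key1}, the terms $T$ cancel, and we obtain the
required relation for $(1+\ve\sB_H)g$.

We first prove \eqref{eq:key1}. If $\beta_0\notin\Delta_H$, then $n'=n_A(\beta_0)$, and \eqref{eq:key1} is the
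defining relation of $\CF(A)$. If $\beta_0\in\Delta_H$, then $(n_A(\beta_0),n')$ equals
$(k_{\beta_0}-1,k_{\beta_0})$ for $\ve=1$, and $(k_{\beta_0},k_{\beta_0}-1)$ for $\ve=-1$.
In both cases \eqref{eq:key1} follows from \eqref{eq:D1}.

We turn to \eqref{eq:key2}. Let $\beta\in\Delta_H$ and $y:=xs_\beta$.
The reflection in $H$ exchanges $A$ and $A'$, and is given modulo $\delta$ by
$p\mapsto s_\beta p+k_\beta\beta$. Since $y^{-1}\alpha=s_\beta\beta_0$, we get
\[
n_A(y^{-1}\alpha)=n'-k_\beta\pair{\beta}{\beta_0^\vee}.
\]
Hence \eqref{eq:D2}, with $\eta=-k_\beta x\beta$, gives
\[
D^{(n')}\bigl(e^{-k_\beta sx\beta}g(sy)\bigr)=e^{-k_\beta x\beta}D^{(n_A(y^{-1}\alpha))}g(sy).
\]
If $y$ is $i$-low, the right-hand side equals $e^{-k_\beta x\beta}g(y)$.
If $y$ is $i$-high, then $sy$ is $i$-low and $g(sy)=D^{(-n_A(y^{-1}\alpha)-1)}g(y)$, so the right-hand side
vanishes by \eqref{eq:D3}. Moreover, for $i$-low $y$, Lemma~\ref{lem:length}\,(3) shows that
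$\sil(sy)=\sil(sx)+1$ if and only if $\sil(y)=\sil(x)+1$.
Consequently, $D^{(n')}(\sB_Hg)(sx)$ is the sum of those terms of \eqref{eq:Baf} for which $y=xs_\beta$ is
$i$-low.

It remains to show that the other terms of \eqref{eq:Baf} add up to $T$.
Suppose that $y$ is $i$-high and $\sil(y)=\sil(x)+1$. Then $\sil(sy)=\sil(x)<\sil(sx)$.
By Lemma~\ref{lem:length}\,(1), the root $x\beta$ is positive and $sx\beta$ is negative.
Thus $x\beta=\alpha$, that is, $\beta=\beta_0$.
Conversely, if $\beta_0\in\Delta_H$, then $xs_{\beta_0}=sx$ is $i$-high and has semi-infinite length
$\sil(x)+1$. The corresponding term of \eqref{eq:Baf} is $T$. This proves \eqref{eq:key2}.
\end{proof}

\subsection{Translates of the fundamental alcove.}

Let $\nu\in P$. For $\beta\in\Delta^\uparrow$ we have $n_{A_\circ+\nu}(\beta)=\pair{\nu}{\beta^\vee}$.
By \eqref{eq:D2}, the substitution $f_x=e^{x\nu}g(x)$ therefore identifies $\CF(A_\circ+\nu)$ with the space
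of families $(f_x)_{x\in W_\af}$ in $R$ such that
\begin{equation}\label{eq:f}
f_{xt_\xi}=q^{-\pair{\nu}{\xi}}f_x\quad(\xi\in M),\qquad f_x=D_if_{s_ix}\quad(x\text{ is $i$-low}).
\end{equation}

\begin{prop}\label{prop:rigid}
If $\nu\in P\setminus P^+$, then $\CF(A_\circ+\nu)=0$. Also, $\CF(A_\circ)=\BK\mathbf 1$.
\end{prop}

\begin{proof}
Let $\nu\in P$, and let $(f_x)$ be a nonzero solution of \eqref{eq:f}. Write
$f_x=\sum_{\zeta\in P}a(x,\zeta)e^{x\zeta}$ with $a(x,\zeta)\in\BK$. The first condition in \eqref{eq:f}
reads
\begin{equation}\label{eq:period}
a(xt_\xi,\zeta)=q^{\pair{\zeta-\nu}{\xi}}a(x,\zeta).
\end{equation}
So the set $S$ of those $\zeta$ with $a(x,\zeta)\ne0$ for some $x$ is finite.
Fix a $W$-invariant Euclidean norm on $E$. Among the elements of $S$ of largest norm, choose one, $\zeta$,
that is maximal in the dominance order. We show that $\zeta=\nu$ and that $\zeta$ is dominant.

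For $\eta\in P\oplus\BZ\delta$ and $k:=\pair{\eta}{\alpha_i^\vee}$, we have
\[
D_ie^\eta=\sum_{j=0}^{-k}e^{\eta+j\alpha_i}\quad(k\le0),\qquad
D_ie^\eta=-\sum_{j=1}^{k-1}e^{\eta-j\alpha_i}\quad(k>0).
\]
Modulo $\delta$, the weights strictly between $\eta$ and $s_i\eta$ have smaller norm than $\eta$.
Let $y$ be $i$-low and $\beta:=y^{-1}\alpha_i$, and compare the coefficients of $e^{y\zeta}$ in
$f_y=D_if_{s_iy}$.
If $\pair{\zeta}{\beta^\vee}\ge0$, we get $a(y,\zeta)=a(s_iy,\zeta)$.
If $\pair{\zeta}{\beta^\vee}<0$, then $a(y,\zeta)$ is the coefficient of $e^{y\zeta}=e^{s_iy(s_\beta\zeta)}$ in
$f_{s_iy}$. This coefficient is zero, because modulo $\delta$ the weight $s_\beta\zeta$ has the same norm as
$\zeta$ and is strictly larger in the dominance order. Thus, for $i$-low $y$,
\begin{equation}\label{eq:step}
a(y,\zeta)\ne0\quad\Longrightarrow\quad
\pair{\zeta}{(y^{-1}\alpha_i)^\vee}\ge0\ \text{ and }\ a(s_iy,\zeta)=a(y,\zeta).
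\end{equation}

Choose $x$ with $a(x,\zeta)\neq0$, and let $\xi\in M$ be strictly dominant.
The translation $xt_\xi x^{-1}$ has Coxeter length $L=2\hgt(\xi)$.
Take a reduced expression $s_{i_L}\cdots s_{i_1}$ for it, and put $x_j:=s_{i_j}\cdots s_{i_1}x$.
Since $x_L=xt_\xi$ and $\sil(x_L)=\sil(x)+L$, Lemma~\ref{lem:length}\,(3) forces $x_{j-1}$ to be $i_j$-low
for every $j$. By \eqref{eq:step}, we get $a(xt_\xi,\zeta)=a(x,\zeta)$, and so $\pair{\zeta-\nu}{\xi}=0$ by
\eqref{eq:period}. As $\xi$ was an arbitrary strictly dominant element, $\zeta=\nu$.

The roots $x_{j-1}^{-1}\alpha_{i_j}$ are exactly the real roots $\beta$ with $x\beta$ positive and
$xt_\xi\beta$ negative. Since $\xi$ is strictly dominant, every $\gamma\in\Delta^+$ is the direction of one of
them. Hence \eqref{eq:step} shows that $\nu=\zeta$ is dominant. This proves the first assertion.

If $\nu=0$, then $S=\{0\}$, so every $f_x$ lies in $\BK$. Since $D_i$ is the identity on $\BK$, we have
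$f_x=f_{s_ix}$ for all $x$ and $i$. This proves the second assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alcove}.}

By the \emph{constant term} of an element of $R$ we mean its coefficient of $e^0$, which lies in $\BK$.

\begin{lem}\label{lem:ct}
Let $A=A_0,A_1,\dots,A_m=A_\circ$ be a shortest path from a dominant alcove $A$, crossing the walls
$H_1,\dots,H_m$ in this order. Then $u:=(1+\sB_{H_1})\cdots(1+\sB_{H_m})\mathbf 1$ belongs to $\CF(A)$, and
$u(e)$ has constant term $1$.
\end{lem}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:key}.
Write $H_j=H_{\gamma_j,k_j}$, and let $r_j:p\mapsto s_{\gamma_j}p+k_j\gamma_j$ be the reflection in $H_j$.
The walls $H_j$ are distinct and separate $A$ from $A_\circ$. So $k_j\ge1$, and
$\pair{p}{\gamma_j^\vee}>k_j$ on $A$.

Expand the product. By \eqref{eq:B}, the subset $\{j_1<\dots<j_b\}$ contributes to $u(e)$ either zero or a
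power of $q$ times $e^{-\phi(0)}$, where $\phi:=r_{j_1}\cdots r_{j_b}$. The empty set contributes $1$.
Suppose that $\phi(0)=0$. Then $\phi\in W$, so $\pair{p}{\gamma_j^\vee}<1$ on $\phi A_\circ$, and all $m$ walls
$H_j$ separate $A$ from $\phi A_\circ$.
On the other hand, for $a=b,b-1,\dots,1$ in turn, apply $r_{j_a}$ to the alcoves of index at least $j_a$.
This folds the path into a sequence of equal or adjacent alcoves from $A$ to $\phi A_\circ$ which crosses a
wall only $m-b$ times. Hence $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alcove}]
By Proposition~\ref{prop:key} and Lemma~\ref{lem:z}, the spaces $\CF(A)$ and $\CF(A')$ are isomorphic
whenever $A$ and $A'$ are adjacent along a wall other than the $H_{\alpha_i,0}$, $i\in I$.
These excluded walls cut $E$ into $2^{|I|}$ convex cones, and so $\dim\CF(A)$ is constant on each cone.
The dominant cone contains $A_\circ$, and every other cone contains an alcove $A_\circ+\nu$ with
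$\nu\in P\setminus P^+$. Thus part (1) follows from Proposition~\ref{prop:rigid}.

For dominant $A$, let $z(A)\ne0$ be the product of the $z_H$ over the walls separating $A$ from $A_\circ$.
By part (1) and Lemma~\ref{lem:ct}, there is a unique $g_A\in\CF(A)$ such that $g_A(e)$ has constant term
$z(A)^{-1}$. It equals $z(A)^{-1}u$, for the element $u$ attached to any shortest path.
Now let $A'$ be adjacent to $A$ along $H$, and above it. Putting $A'$ in front of a shortest path from $A$
to $A_\circ$ gives a shortest path from $A'$, and $z(A')=z_Hz(A)$. Hence $g_{A'}=z_H^{-1}(1+\sB_H)g_A$.
This relation determines the family from $g_{A_\circ}$, which proves part (2).

Let $\mu=\sum_in_i\vpi_i\in P^+$. If $x$ is $i$-low, then $\pair{x\mu}{\alpha_i^\vee}\ge0$.
So by Proposition~\ref{prop:known}\,(1) and (2), the family $f_x=\gch V_x^-(\mu)$ satisfies \eqref{eq:f}
with $\nu=\mu$. Thus $x\mapsto e^{-x\mu}\gch V_x^-(\mu)$ lies in $\CF(A_\circ+\mu)$.
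By Proposition~\ref{prop:known}\,(3), its value at $e$ has constant term $1/(q)_\mu$.
The walls $H_{\alpha_i,k}$ separating $A_\circ+\mu$ from $A_\circ$ are those with
$0<kc_{\alpha_i}\le d_in_i$. The integer values of $kc_{\alpha_i}$ in this range are $d_i,2d_i,\dots,n_id_i$.
Therefore $z(A_\circ+\mu)=(q)_\mu$, and part (3) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:chevalley}.}

By Proposition~\ref{prop:known}\,(1), replacing $w$ by $wt_\xi$ multiplies both sides of
\eqref{eq:chevalley} by $q^{-\pair{\mu+\lambda}{\xi}}$. So we may assume that $x=w$.
Write $\mu=\sum_in_i\vpi_i$ and $\lambda=\sum_im_i\vpi_i$, and put $\ve_j:=\sgn(\beta_j)$.

Translate the path of $\Gamma$ by $\mu+\lambda$. We obtain alcoves $A'_0=A_\circ+\mu+\lambda,\dots,
A'_m=A_\circ+\mu$. The wall between $A'_{j-1}$ and $A'_j$ is
\[
H_j=H_{\gamma_j,k_j},\qquad k_j=\pair{\mu}{\gamma_j^\vee}+\ve_jh_j,
\]
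and $A'_{j-1}$ is above $A'_j$ exactly when $\ve_j=1$.
Since $\Gamma$ is weakly reduced, for each $i\in I$ the path crosses the walls $H_{\alpha_i,k}$ in one
direction only. So it crosses just those that separate its two ends, once each. It follows that
\begin{equation}\label{eq:Z}
Z(\mu,\lambda):=\prod_{j:\ \ve_j=1}z_{H_j}=\prod_{i\in I}\ \prod_{1\le h\le m_i}\bigl(1-q^{-d_i(n_i+h)}\bigr).
\end{equation}
Consider
\[
g:=Z(\mu,\lambda)^{-1}(1+\ve_1\sB_{H_1})\cdots(1+\ve_m\sB_{H_m})\,g_{A_\circ+\mu}.
\]
If $\mu+\lambda\in P^+$, then all the $A'_j$ are dominant, and $g=g_{A_\circ+\mu+\lambda}$ by
Theorem~\ref{thm:alcove}\,(2). Otherwise, $g$ lies in $\CF(A_\circ+\mu+\lambda)=0$, by
Propositions~\ref{prop:key} and~\ref{prop:rigid}. In both cases,
\[
\gch V_w^-(\mu+\lambda)=e^{w(\mu+\lambda)}g(w).
\]

Now expand $g(w)$ by \eqref{eq:B}. We have $k_jc_{\gamma_j}=\pair{\mu}{\gamma_j^*}+\ve_jc_{\gamma_j}h_j$,
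which is an integer if and only if $c_{\gamma_j}h_j$ is. So only $w$-admissible subsets contribute.
In the notation of Definition~\ref{dfn:adm}, and by Theorem~\ref{thm:alcove}\,(3), the subset $J$
contributes to $Z(\mu,\lambda)\,e^{w(\mu+\lambda)}g(w)$ the term
\[
(-1)^{n(J)}q^{-\pair{\mu}{\down(J)}-\height(J)}\,e^{\eta}\gch V^-_{w_b}(\mu),\qquad
\eta=w(\mu+\lambda)-w_b\mu-\sum_{a=1}^bk_{j_a}w_{a-1}\gamma_{j_a}.
\]
Since $w\mu-w_b\mu=\sum_a\pair{\mu}{\gamma_{j_a}^\vee}w_{a-1}\gamma_{j_a}$, we have $\eta=\wt(J)$.
Using Proposition~\ref{prop:known}\,(1), we conclude that
\begin{equation}\label{eq:finite}
Z(\mu,\lambda)\gch V_w^-(\mu+\lambda)
=\sum_{J\in\CA(w,\Gamma)}(-1)^{n(J)}q^{-\height(J)}e^{\wt(J)}\gch V^-_{\ed(J)t_{\down(J)}}(\mu).
\end{equation}
Finally, a partition with at most $m_i$ parts is a multiset of columns of heights $1\le h\le m_i$, and its
largest part is the number of columns. Hence
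\[
Z(\mu,\lambda)^{-1}=\sum_{\bchi\in\Par(\lambda)}q^{-|\bchi|-\pair{\mu}{\iota(\bchi)}}.
\]
Multiplying \eqref{eq:finite} by this series, and applying Proposition~\ref{prop:known}\,(1) once more, we
obtain \eqref{eq:chevalley}.\qed

\section{Generating functions of admissible subsets.}\label{sec:gf}

Let $R_0:=\BZ[q^{\pm1}][P]$, and let $\mathcal M$ be the free $R_0$-module with basis $[x]$, $x\in W_\af$.
As in \cite{KLN}, we attach to a $\lambda$-chain $\Gamma$ the $R_0$-linear endomorphism $\bG_\Gamma$ of
$\mathcal M$ given by
\[
\bG_\Gamma[wt_\xi]:=\sum_{J\in\CA(w,\Gamma)}(-1)^{n(J)}q^{-\height(J)-\pair{\lambda}{\xi}}e^{\wt(J)}
[\ed(J)t_{\xi+\down(J)}].
\]
For $\mu\in P^+$, let $\ev_\mu:\mathcal M\to R$ be the $R_0$-linear map $[x]\mapsto\gch V_x^-(\mu)$.
If $\Gamma$ is weakly reduced and $\mu,\mu+\lambda\in P^+$, then \eqref{eq:finite} says that
\begin{equation}\label{eq:ev}
\ev_\mu\circ\,\bG_\Gamma=Z(\mu,\lambda)\ev_{\mu+\lambda}.
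\end{equation}

\begin{lem}\label{lem:indep}
Let $F\in\mathcal M$. If $\ev_\mu(F)=0$ for all $\mu=\sum_in_i\vpi_i$ with all $n_i$ sufficiently large,
then $F=0$.
\end{lem}

\begin{proof}
Suppose that $F=\sum_{y\in Y}a_y[y]$, with $Y$ finite and nonempty and all $a_y\neq0$.
Let $\deg$ be the linear function on $E\oplus\BR\delta$ with $\deg\alpha_i=1$ for all $i\in I_\af$.
The functions $\deg\circ\,y$, $y\in W_\af$, are distinct, because $\deg\circ\,y$ determines the real roots that
$y$ makes positive. They agree on $\delta$, so their restrictions to $E$ are distinct.
Hence there is a strictly dominant $\mu_0\in P$ for which the numbers $\deg(y\mu_0)$, $y\in Y$, are distinct.
Let $y_0$ give the largest of them, and put $\mu:=N\mu_0$.

The series $\gch V_y^-(\mu)$ is $e^{y\mu}$ plus terms of lower degree. So for large $N$, the part of highest
degree in $\ev_\mu(F)$ is $e^{y_0\mu}$ times the part of highest degree in $a_{y_0}$.
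This is nonzero, a contradiction.
\end{proof}

\begin{thm}\label{thm:independent}
Let $\Fg$ be of any affine type.
\begin{enumerate}
\item[(1)] For $\lambda\in P$, the operator $\bG_\lambda:=\bG_\Gamma$ is the same for all weakly reduced
$\lambda$-chains $\Gamma$.
\item[(2)] If $\lambda,\lambda'\in P$ satisfy
$\pair{\lambda}{\alpha_i^\vee}\pair{\lambda'}{\alpha_i^\vee}\ge0$ for all $i\in I$, then
$\bG_\lambda\bG_{\lambda'}=\bG_{\lambda+\lambda'}=\bG_{\lambda'}\bG_\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
The right-hand side of \eqref{eq:ev} does not involve $\Gamma$, so part (1) follows from
Lemma~\ref{lem:indep}. Under the hypothesis of part (2), formula \eqref{eq:Z} gives
$Z(\mu,\lambda)Z(\mu+\lambda,\lambda')=Z(\mu,\lambda+\lambda')$ when all $n_i$ are large.
By \eqref{eq:ev}, this means that $\ev_\mu\circ\,\bG_\lambda\bG_{\lambda'}=\ev_\mu\circ\,\bG_{\lambda+\lambda'}$.
Lemma~\ref{lem:indep} now gives the first equality, and the second follows by symmetry.
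\end{proof}

\appendix
\section{Examples.}

We write $f_w(\mu):=\gch V_w^-(\mu)$.

\subsection{Type $A_2^{(2)}$.}

Here $\Delta=\{\pm\alpha\}$, $W=\{e,s\}$, $c_\alpha=1/2$, and the fundamental weight is $\vpi=\alpha$.
For $\lambda=\vpi$ we have $\Gamma=(\alpha,\alpha)$ and $(h_1,h_2)=(2,1)$.
The parity condition forbids the quantum edge $s\to e$ at position $2$.
So $\CA(e,\Gamma)=\{\emptyset,\{1\},\{2\}\}$ and $\CA(s,\Gamma)=\{\emptyset,\{1\},\{1,2\}\}$, and
Corollary~\ref{cor:char} gives
\[
f_e(\vpi)=\frac{e^\alpha+1+e^{-\alpha}}{1-q^{-1}},\qquad
f_s(\vpi)=\frac{e^{-\alpha}+q^{-1}e^\alpha+q^{-1}}{1-q^{-1}}.
\]
For $\lambda=-\vpi$ we have $\Gamma=(-\alpha,-\alpha)$ and $(h_1,h_2)=(1,0)$.
Theorem~\ref{thm:chevalley} gives, for all $n\ge0$,
\begin{align*}
f_e((n-1)\vpi)&=(e^{-\alpha}+q^{-n})f_e(n\vpi)-(1+e^{-\alpha})f_s(n\vpi),\\
f_s((n-1)\vpi)&=e^\alpha f_s(n\vpi)-q^{-n}e^\alpha f_e(n\vpi).
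\end{align*}
Both right-hand sides equal $1$ for $n=1$, and vanish for $n=0$.

\subsection{Type $D_3^{(2)}$.}

Here $\Delta$ is of type $B_2$, with $\alpha_1=\ve_1-\ve_2$, $\alpha_2=\ve_2$ and $(d_1,d_2)=(2,1)$.
For $\lambda=\vpi_1=\ve_1$, take $\Gamma=(\ve_1-\ve_2,\ve_1,\ve_1+\ve_2,\ve_1)$, so that
$(h_1,\dots,h_4)=(1,2,1,1)$. The $e$-admissible subsets are as follows.
\[
\begin{array}{c|cccccc}
J&\emptyset&\{1\}&\{1,2\}&\{1,4\}&\{1,2,3\}&\{1,2,3,4\}\\ \hline
\wt(J)&\ve_1&\ve_2&-\ve_2&0&-\ve_1&0\\
\height(J)&0&0&0&0&0&1
\end{array}
\]
The last one uses the quantum edge $s_1s_2s_1\to e$, which is absent from the untwisted graph of type
$B_2$. Thus
\[
f_e(\vpi_1)=\frac{e^{\ve_1}+e^{\ve_2}+1+e^{-\ve_2}+e^{-\ve_1}+q^{-1}}{1-q^{-2}}.
\]
In the same way one finds $f_e(\vpi_1)-f_{s_1}(\vpi_1)=e^{\ve_1}$ and
$f_{s_2}(\vpi_1)-f_{s_2s_1}(\vpi_1)=e^{\ve_1}+e^{\ve_2}+1$.

Now let $\lambda=\vpi_2-\vpi_1$, which is neither dominant nor anti-dominant.
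Take $\Gamma=(\ve_2,-\ve_1,\ve_2-\ve_1)$, so that $(h_1,h_2,h_3)=(1,0,0)$ and
$\CA(e,\Gamma)=\{\emptyset,\{1\},\{3\},\{1,3\}\}$. For $\mu=n_1\vpi_1+n_2\vpi_2\in P^+$,
Theorem~\ref{thm:chevalley} reads
\[
(1-q^{-n_2-1})f_e(\mu+\lambda)=e^{\lambda}\bigl(f_e(\mu)-f_{s_1}(\mu)\bigr)
+e^{\lambda-\ve_2}\bigl(f_{s_2}(\mu)-f_{s_2s_1}(\mu)\bigr).
\]
For $\mu=\vpi_1$ the right-hand side is $\sum e^{(\pm\ve_1\pm\ve_2)/2}$, the character of the spin
representation. For $n_1=0$ it is zero.

\begin{thebibliography}{KLN}

\bibitem[BN]{BN}
J. Beck and H. Nakajima,
Crystal bases and two-sided cells of quantum affine algebras,
\textit{Duke Math. J.} \textbf{123} (2004), 335--402.

\bibitem[BFP]{BFP}
F. Brenti, S. Fomin, and A. Postnikov,
Mixed Bruhat operators and Yang-Baxter equations for Weyl groups,
\textit{Int. Math. Res. Not.} \textbf{1999}, 419--441.

\bibitem[FM1]{FM1}
E. Feigin and I. Makedonskyi,
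Generalized Weyl modules, alcove paths and Macdonald polynomials,
\textit{Selecta Math. (N.S.)} \textbf{23} (2017), 2863--2897.

\bibitem[FM2]{FM2}
E. Feigin and I. Makedonskyi,
Generalized Weyl modules for twisted current algebras,
\textit{Theoret. and Math. Phys.} \textbf{192} (2017).

\bibitem[INS]{INS}
M. Ishii, S. Naito, and D. Sagaki,
Semi-infinite Lakshmibai-Seshadri path model for level-zero extremal weight modules over quantum affine
algebras,
\textit{Adv. Math.} \textbf{290} (2016), 967--1009.

\bibitem[Kac]{Kac}
V. G. Kac,
\textit{Infinite Dimensional Lie Algebras}, 3rd edition,
Cambridge University Press, 1990.

\bibitem[K1]{K1}
M. Kashiwara,
Crystal bases of modified quantized enveloping algebra,
\textit{Duke Math. J.} \textbf{73} (1994), 383--413.

\bibitem[K2]{K2}
M. Kashiwara,
On level-zero representations of quantized affine algebras,
\textit{Duke Math. J.} \textbf{112} (2002), 117--175.

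\bibitem[K3]{K3}
M. Kashiwara,
Level zero fundamental representations over quantized affine algebras and Demazure modules,
\textit{Publ. Res. Inst. Math. Sci.} \textbf{41} (2005), 223--250.

\bibitem[KNS]{KNS}
S. Kato, S. Naito, and D. Sagaki,
Equivariant $K$-theory of semi-infinite flag manifolds and the Pieri-Chevalley formula,
\textit{Duke Math. J.} \textbf{169} (2020), 2421--2500.

\bibitem[KLN]{KLN}
T. Kouno, C. Lenart, and S. Naito,
New structure on the quantum alcove model with applications to representation theory and Schubert calculus,
arXiv preprint, 2021.

\bibitem[LL]{LL}
C. Lenart and A. Lubovsky,
A generalization of the alcove model and its applications,
\textit{J. Algebraic Combin.} \textbf{41} (2015), 751--783.

\bibitem[LNS]{LNS}
C. Lenart, S. Naito, and D. Sagaki,
A general Chevalley formula for semi-infinite flag manifolds and quantum $K$-theory,
arXiv:2010.06143.

\bibitem[LP]{LP}
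C. Lenart and A. Postnikov,
Affine Weyl groups in $K$-theory and representation theory,
\textit{Int. Math. Res. Not.} \textbf{2007}, Art. ID rnm038.

\bibitem[LS]{LS}
C. Lenart and M. Shimozono,
Equivariant $K$-Chevalley rules for Kac-Moody flag manifolds,
\textit{Amer. J. Math.} \textbf{136} (2014), 1175--1213.

\bibitem[NOS]{NOS}
S. Naito, D. Orr, and D. Sagaki,
Chevalley formula for anti-dominant weights in the equivariant $K$-theory of semi-infinite flag manifolds,
arXiv:1808.01468.

\bibitem[N]{N}
F. Nomoto,
Quantum Lakshmibai-Seshadri paths and the specialization of Macdonald polynomials at $t=0$ in type
$A_{2n}^{(2)}$,
arXiv preprint, 2016.

\bibitem[OS]{OS}
D. Orr and M. Shimozono,
Specializations of nonsymmetric Macdonald-Koornwinder polynomials,
\textit{J. Algebraic Combin.} \textbf{47} (2018), 91--127.

\end{thebibliography}
\end{document}
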